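\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\newtheorem{fac}[teo]{Fact}
\newtheorem{ej}[teo]{Example}
\newenvironment{pf}{\noindent{\it Proof}: }{\hfill$\Box$\par\medskip}
\newcommand{\U}{\mathcal U}\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}\newcommand{\A}{\mathcal A}
\newcommand{\si}{\sigma}\newcommand{\pa}{\partial}
\newcommand{\vp}{\varphi}\newcommand{\dd}{\mathrm d}
\newcommand{\ph}{\{\!\{h\}\!\}}
\DeclareMathOperator{\acl}{acl}\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Cb}{Cb}\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\SU}{SU}\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}

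\title{The canonical base property in infinite dimension for
differentially closed fields with a generic automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Notation}

$\Delta=\{\pa_1,\dots,\pa_m\}$, commuting derivations, $m\ge1$. The
characteristic is $0$.\\
$(\U,\si,\Delta)$, a saturated model of $DCF_mA$, the model-companion of
$\Delta$-fields with an automorphism. For $m=1$ this is $DCFA$, and
$D=\pa_1$. Parameter sets are small.\\
$\C_E$, the constants of a subspace $E$ of $\U\Delta$; and
$\C=\C_{\U\Delta}$.\\
$t(a/K)$, the $(\si,\Delta)$-type of a finite tuple $a$: the least $d\ge0$
such that the transcendence degree of
$K(\si^i\pa^\gamma a:|i|,|\gamma|\le r)$ over $K$ is $O(r^d)$, or $-1$ if
$a$ is algebraic.\\
$\Cb(a/B)$, for $B=\acl(B)$, the field of definition of the ideal of
$(\si^i\pa^\gamma a)_{i,\gamma}$ over $B$. It is interalgebraic with the
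canonical base of $\tp(a/B)$.\\
$\F_d$, the family of the definable fields $\C_E\cap\Fix\si^n$ with
$\dim E=m-d$, $n\ge1$, and $\C_E$ with $\dim E=m-d+1$. Their elements have
type at most $d$ over the parameters.\\
$N\ph=\bigcup_nN((h^{1/n}))$, Puiseux series with coefficients in $N$, with
valuation $\val$.

\section*{Foreword}

Consider a family of subvarieties passing through a generic point of a
differential or difference variety $V$. Pillay and Ziegler \cite{PZ},
following Campana and Fujiki, showed that when $V$ is finite-dimensional the
family is almost internal to the constants or to the fixed field. This is the
canonical base property, and it implies Zilber's dichotomy. Bustamante Medina
\cite[\S3.3]{B} proved it in $DCFA$, for the field $\C\cap\Fix\si$, and Le\'on
S\'anchez \cite{LS} proved it for every $m$. Both assume finite dimension,
that is, $t(a/K)\le0$.

In infinite dimension the published conclusions are weaker. The arc spaces of
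Moosa, Pillay and Scanlon \cite{MPS} show that a non locally modular regular
type is non-orthogonal to the generic of a vector group. Bustamante Medina
\cite[\S3.4]{B} carried this over to $DCFA$ and deduced the dichotomy for all
types of $\SU$-rank $1$; see \cite{LS2} for $DCF_{0,m}$. In supersimple
theories, Chatzidakis \cite{Ch} in finite rank, and Palac\'{\i}n and Wagner
\cite{PW} in general, proved that a canonical base is \emph{analysable} over a
realization in non one-based types.

We prove the canonical base property itself in every dimension. Call
$\tp(a/B)$ \emph{$d$-pure} if $t(y/B)\ge d$ for all
$y\in\acl(Ba)\setminus\acl(B)$. This is an analogue for types of the strong
connectedness of \cite{CS}.

\medskip\noindent{\bf Theorem \ref{main}} {\it Let $K\subset B$ be
algebraically closed sets and $0\le d\le m$. If $t(a/K)\le d$ and $\tp(a/B)$
is $d$-pure, then $\tp(\Cb(a/B)/\acl(Ka))$ is internal to $\F_d$.}

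\medskip
Every type is $0$-pure, so $d=0$ is the finite-dimensional theorem. The
conclusion concerns the whole canonical base: nothing of smaller type or rank
is factored out. For arbitrary $B$, the theorem applies after adding to $B$
the elements of $\acl(Ba)$ of type less than $d$.

\medskip\noindent{\bf Sections 1 to 4.} An infinite-dimensional tangent space
need not be internal to any proper definable subfield. We therefore replace
the usual arcs by arcs whose infinitesimal parameters behave like exponentials
$e^{\vp/h}$. Their coefficients satisfy linear transport equations, which makes
them internal to $\F_d$. Purity makes these arcs Zariski dense. The expansions
are modelled on geometric optics \cite{La,HMR}. Section 2 adapts the
decompositions of Levelt--Turrittin \cite{Le} and Dieudonn\'e--Manin, with a
trace argument in the spirit of Gabber \cite{G}. The use of K\"ahler
differentials goes back to Johnson \cite{J}.

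\medskip\noindent{\bf Section 5.} We recover the dichotomy of \cite{B} and give
an application to groups. In $DCFA$ the result takes a form involving only
ranks.

\medskip\noindent{\bf Theorem \ref{rank}} {\it In $DCFA$, let $K\subset B$ be
algebraically closed, $\SU(a/K)<\omega^{\alpha+1}$ and
$\SU(a/B)=\omega^\alpha n$. Then $\tp(\Cb(a/B)/Ka)$ is almost internal to
$\C\cap\Fix\si$ if $\alpha=0$, and to $\C\cup\Fix\si$ if $\alpha=1$.}

\medskip
The case $\alpha=0$ already follows from \cite{B} and \cite{Ch}, and
$\alpha=1$ is new. For $\alpha=2$ the corresponding field is $\U$ and there is
nothing to prove. We do not prove a version in terms of ranks for $m>1$.

\medskip\noindent{\bf Section 6.} We show, for every $m$, that the statement
without purity is false, even if all the fields $\C_E$ with $E\ne0$ and all the
fields $\Fix\si^n$ are allowed.

\section{Preliminaries}

\begin{fac}\label{basic}\textup{(\cite[\S3]{LS}, \cite[\S2.2]{BCM})}
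The completions of $DCF_mA$ are supersimple and eliminate imaginaries. The set
$\acl(A)$ is the algebraic closure of the inversive $(\si,\Delta)$-field
generated by $A$, and independence is linear disjointness of algebraic
closures. Every small $(\si,\Delta)$-extension of $k=\acl(k)$ embeds in $\U$
over $k$. Each $(\U,\si^n,\Delta)$, $n\ge1$, is again a model.
\end{fac}

The letter $\Pi$ stands for $\Delta$ or for $\Delta\cup\{\tau\}$, where $\tau$
is a positive power of $\si$. In the first case, everything said about $\tau$
is to be ignored. A \emph{$\Pi$-module} over a $\Pi$-field $k$ is any left
module over the Noetherian ring $k[\Pi]$, that is, $k[\Delta]$ or
$k[\Delta][\tau^{\pm1}]$. Its \emph{dimension} is the least $d\ge0$ such that,
for each element $x$, the $\tau^i\pa^\gamma x$ with $|i|,|\gamma|\le r$ span a
space of dimension $O(r^d)$. The zero module has dimension $-1$. We write
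$\dim_\Delta$ for the dimension as a $\Delta$-module, and $P^{<d}$ for the
largest $\Delta$-submodule of $P$ of dimension less than $d$.

Finitely generated $\Delta$-modules have Hilbert polynomials. On those of
dimension at most $d$, the multiplicity $e_d\in\mathbb N$ is additive, and it
vanishes exactly in dimension less than $d$.

For an extension $L/K$ of $\Pi$-fields, $\Omega_{L/K}$ is a $\Pi$-module, and
$\dd$ commutes with $\Pi$. Algebraic independence is linear independence of
differentials. So $t(a/K)$ is the dimension of the $(\si,\Delta)$-module
generated by $\dd a$.

\begin{lem}\label{dim}
Let $P$ be a $(\tau,\Delta)$-module generated by a finitely generated
$\Delta$-submodule $Y$, and let $Y_n=\sum_{|i|\le n}\tau^iY$ and $d\ge0$. Then
$\dim P\le d$ if and only if $\dim_\Delta Y\le d$ and the $e_d(Y_n)$ are
bounded. In that case $\dim_\Delta P/Y_n<d$ for large $n$.
\end{lem}

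\begin{pf}
Let the finite-dimensional space $V$ generate $Y$. Put
$V_{n,r}=\sum_{|i|\le n}k[\Delta]_{\le r}\tau^iV$. If $\dim V_{r,r}=O(r^d)$,
the inclusions $V_{n,r}\subset V_{r,r}$ for $r\ge n$ bound the multiplicities.

Conversely, bounded multiplicities are constant from some $n$ on, and then
$\dim_\Delta P/Y_n<d$. An induced filtration is good, so there is $c$ with
$Y_n\cap V_{n+1,r}\subset V_{n,r+c}$ for all $r$. Thus $V_{n+1,r}$ has
dimension $O(r^{d-1})$ modulo $V_{n,r+c}$. Applying $\tau^{\pm(j-n)}$ gives
$\dim V_{j+1,r}\le\dim V_{j,r+c}+O(r^{d-1})$, uniformly in $j\ge n$. Iterating,
$\dim V_{r,r}=O(r^d)$.
\end{pf}

In particular the dimension does not change when $\tau$ is replaced by a power.

Let $k\subset\U$ be a $\Pi$-field and $E$ a subspace of $k\Delta$. An element
of a $\Pi$-module is \emph{$E$-finite} if it lies in a finite-dimensional
$k$-subspace stable under $E$ and $\tau$.

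\begin{lem}\label{fin}
The $E$-finite elements of a $\Pi$-module form a submodule. Those of $\U$ form
a $k$-algebra $R_E$, and $\U/R_E$ has no nonzero $E$-finite element. Each
element of $R_E$ is internal over $k$ to $F=\C_E\cap\Fix\tau$
\textup{(}to $F=\C_E$ if $\Pi=\Delta$\textup{)}.
\end{lem}

\begin{pf}
Sums and products of stable spaces are stable. If $V$ is stable, so is
$V+\sum_ik\pa_iV$, because $[E,\pa_i]\subset k\Delta$. A finite-dimensional
space which is stable modulo $R_E$ becomes stable after adding a
finite-dimensional stable subspace of $R_E$.

A basis of a stable space solves a linear system $vy=M_vy$ ($v\in E$),
$\tau y=My$ over $k$. Solutions which are independent over $F$ are independent
over $\U$. So the solutions form a finite-dimensional $F$-vector space
definable over $k$. A basis of it can be chosen independent from any given set
over $k$.
\end{pf}

For commuting operators $T_j$ on an abelian group, a \emph{cocycle} is a family
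$(y_j)$ with $T_jy_l=T_ly_j$, and a \emph{coboundary} is a family $(T_jy)$.

\begin{lem}\label{solve}
Suppose that $w_j=\pa_j-\sum_{i\le d}c_{ji}\pa_i\in\U\Delta$, $d<j\le m$,
commute with each other and with $\tau$. Let $H$ be a module over
$R=\U[w_{d+1},\dots,w_m,\tau^{\pm1}]$, of finite dimension $r$ over $\U$. Put
$T_j=w_j$ and $T_0=\tau-1$. Then $H$ has a basis killed by all these operators,
and every cocycle in $H$ is a coboundary.
\end{lem}

\begin{pf}
We need $r$ independent $R$-homomorphisms from the dual $H^\vee$ to $\U$. The
ring $\U[\Pi]$ is a free right $R$-module on the monomials in
$\pa_1,\dots,\pa_d$. So $H^\vee$ embeds in $Z=\U[\Pi]\otimes_RH^\vee$. The
fraction field of $\mathrm{Sym}_\U(Z^r)$ is a $\Pi$-field, and the $r$
embeddings of $H^\vee$ in it have nonzero determinant. Now use that $\U$ is
existentially closed.

A cocycle defines a module $H\oplus\U e$ with $T_je=y_j$. By the first part,
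some $e-y$ with $y\in H$ is killed by all the $T_j$.
\end{pf}

\section{Modules over a Field of Symbols}

In this section we put modules of dimension at most $d$ in normal form. Fix
$d\le m$ and $S=\{\pa_1,\dots,\pa_d\}$. The indices $j,l$ range over
$d+1,\dots,m$.

Let $k$ be an algebraically closed $\Pi$-field and
$\kappa=k(\xi_1,\dots,\xi_d)^{alg}$. Extend $\Delta$ to $\kappa$ so that it
kills $\xi$, and choose an extension of $\tau$ fixing $\xi$. Let $\E=\E_k$ be
$\kappa\ph$ with the usual product of symbols,
\[f*g=\sum_{\gamma\in\mathbb N^d}\frac{h^{|\gamma|}}{\gamma!}\,
\pa_\xi^\gamma f\;\pa^\gamma g .\]
This is a valued skew field. Its valuation ring $\OO$ has residue field
$\kappa$, the powers of $h$ are central, and
\begin{equation}\label{comm}\val[f,g]\ge\val f+\val g+1 .\end{equation}
The $\pa_j$ and $\tau$ act on $\E$ coefficientwise. We embed $k[S]$ in $\E$ by
$\pa_i\mapsto\xi_i/h$. Finitely many elements of $\E$ always lie in one of the
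complete discretely valued subfields $\kappa((h^{1/n}))$. All limits and
infinite sums of lattices below are taken over such a subfield.

A \emph{lattice} in a finite-dimensional left $\E$-space is a finitely
generated $\OO$-submodule which spans it. It is free. A set is \emph{bounded}
if it lies in a lattice. For a $\Pi$-module $P$ put $\hat P=\E\otimes_{k[S]}P$.
It carries the commuting operators $\nabla_j=\pa_j\otimes1+1\otimes\pa_j$ and
$\tau=\tau\otimes\tau$.

\begin{lem}\label{noether}
Let $P$ be finitely generated of dimension at most $d$. After a sufficiently
general $\mathbb Q$-linear change of $\Delta$, the following holds for every
algebraically closed $\Pi$-field $\ell\supset k$ and every quotient $Y$ of
$\ell\otimes_kP$. The $\E_\ell$-space $\hat Y$ is finite-dimensional, it has a
lattice stable under all $h\nabla_j$, and $\ell\ph\otimes_\ell(Y/Y^{<d})$
embeds naturally in it.
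\end{lem}

\begin{pf}
By \ref{dim}, $P$ has a finitely generated $\Delta$-submodule $P_0$ of
dimension at most $d$ with $\dim_\Delta P/P_0<d$. By Noether normalization we
may assume that $\mathrm{gr}\,P_0$, for a good filtration, is finite over
$k[\xi_1,\dots,\xi_d]$. The image $Y_0$ of $\ell\otimes P_0$ has the same
properties over $\ell$. Modules of dimension less than $d$ are
$\ell[S]$-torsion, so $\hat Y=\hat Y_0$. Lift homogeneous generators of
$\mathrm{gr}\,Y_0$, of degrees $o_\nu$, to elements $y_\nu$. The
$h^{o_\nu}y_\nu$ generate the required lattice.

The kernel of $Y\to\hat Y$ is the $\ell[S]$-torsion, and it is a
$\Delta$-submodule. A submodule of $Y_0$ has the same dimension for $\Delta$
and for $S$, since its filtration is good for both. So the kernel is $Y^{<d}$.
Finally, let $Q$ be the skew field of fractions of $\ell[S]$. The map
$\ell\ph\otimes_\ell Q\to\E_\ell$ is injective, as one sees by clearing a
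common right denominator. The last assertion follows, because $Y/Y^{<d}$ embeds
in $Q\otimes_{\ell[S]}Y$.
\end{pf}

A \emph{connection} is an additive map $v$ with $v(fx)=fv(x)+\delta(f)x$, where
$\delta$ is a derivation of $\E$ which kills the powers of $h$ and preserves
$\OO$. A \emph{polar part} is a finite sum $\sum_{0<q\le1}c_qh^{-q}$. If
$\alpha\in\E$ is a polar part, $\nabla_j-\alpha$ is a connection by
(\ref{comm}).

\begin{lem}\label{split}
Let $X\neq0$ be a finite-dimensional $\E$-space.
\begin{enumerate}
\item Let $v$ be a connection preserving no lattice. For some $\lambda>0$,
$h^\lambda v$ preserves a lattice and its reduction is not nilpotent. If that
reduction has two distinct eigenvalues, $X$ is the direct sum of two nonzero
$v$-stable subspaces.
\item Let $v$ be a $\tau$-semilinear bijection. Then
$X=\bigoplus_{\lambda\in\mathbb Q}X_\lambda$, where $h^{-\lambda}v$ maps a
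lattice of $X_\lambda$ onto itself.
\end{enumerate}
\end{lem}

\begin{pf}
Suppose first that $x,vx,\dots,v^{n-1}x$ is a basis, with $v^nx=\sum c_iv^ix$.
Take the least $\lambda$, subject to $\lambda\ge0$ in case 1, such that
$\val c_i+(n-i)\lambda\ge0$ for all $i$. The $(h^\lambda v)^ix$ span a lattice
stable under $h^\lambda v$. The reduction is not nilpotent, except possibly in
case 1 with $\lambda=0$. In general, filter $X$ with cyclic quotients and take
the largest $\lambda$. Rescale the bases of the quotients by powers of $h$ to
make the off-diagonal blocks integral.

In case 1 the reduction is $\kappa$-linear, and we split it into two blocks
$M_1,M_2$ without common eigenvalue. In case 2 we split it into a bijective
block $M_1$ and a nilpotent block $M_2$. The maps $Z\mapsto ZM_1-M_2Z$ in case
1, and $Z\mapsto\tau(Z)M_1-M_2Z$ in case 2, are bijective, also with the
indices exchanged. So a change of basis $1+h^qZ$, with $q>0$ and $Z$
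off-diagonal, removes the leading term of the off-diagonal blocks. In the limit
$X$ splits. In case 2, conclude by induction on the dimension.
\end{pf}

\begin{prop}\label{LT}
Let $X=\hat Y$ be as in \ref{noether}. For a tuple $\alpha=(\alpha_j)$ of polar
parts, put $v_j=\nabla_j-\alpha_j$. Let $X_\alpha$ be the set of $x$ such that
$\{v_j^nx:n\ge0\}$ is bounded for each $j$.
\begin{enumerate}
\item $X=\bigoplus X_\alpha$, the $X_\alpha$ are subspaces stable under the
$\nabla_j$, and $\tau X_\alpha=X_{\tau\alpha}$.
\item If $X_\alpha\ne0$, it has a lattice stable under all $v_j$, and
$c_{jl}=\pa_l\alpha_j-\pa_j\alpha_l+[\alpha_j,\alpha_l]$ lies in $\OO$.
\item If $\tau\alpha=\alpha$, then $X_\alpha=\bigoplus X_{\alpha,\lambda}$,
where $X_{\alpha,\lambda}$ has a lattice stable under all $v_j$ and under
$(h^{-\lambda}\tau)^{\pm1}$.
\end{enumerate}
\end{prop}

\begin{pf}
Let $v$ be a connection and take its matrix in a basis of an $hv$-stable
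lattice. Its trace modulo $\OO$ does not depend on the basis, by (\ref{comm}).
Nor does it depend on the lattice, since two lattices have bases which differ
by a diagonal matrix of powers of $h$. Call it $\mathrm{tr}\,v\in h^{-1}\OO/\OO$.

(1) Fix $j$, and choose the polar part $\beta$ such that $v=\nabla_j-\beta$ has
trace $0$. Suppose that $v$ preserves no lattice, and apply \ref{split}.1. The
orbits of $hv$ are bounded, so $\lambda\le1$. The reduction of $h^\lambda v$
therefore has trace $0$. It is not nilpotent, so it has two distinct
eigenvalues and $X$ splits. By induction, $X$ is a direct sum of
$\nabla_j$-stable subspaces $X^\beta$ on which $\nabla_j-\beta$ preserves a
lattice.

For $\beta'\ne\beta$, the operator $\nabla_j-\beta$ lowers every valuation on
$X^{\beta'}$ by the same positive amount. So $X^\beta$ is the set of vectors
with bounded orbit under $\nabla_j-\beta$. The map $X^\beta\to X/X^\beta$
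induced by $\nabla_l$ is $\E$-linear and commutes with $\nabla_j$. It preserves
boundedness of orbits, so it is zero. Treating the indices $j$ in turn gives
(1).

(2) Each $v_j$ preserves some lattice of $X_\alpha$. Also $[v_j,v_l]$ is
multiplication by $c_{jl}\in h^{-1}\OO$. Let $\Lambda$ be a lattice of
$X_\alpha$ stable under all $hv_l$. Then $\sum_nv_j^n\Lambda$ is a lattice
stable under $v_j$, and also under $hv_l$ because $hc_{jl}\in\OO$. In a basis
of it, the matrix $M_j$ of $v_j$ has entries in $\OO$. The matrix $M_l$ of
$v_l$ has entries in $h^{-1}\OO$ and trace in $\OO$. Writing $\delta_j,\delta_l$
for the associated derivations, we have
\[c_{jl}\,\mathrm{Id}=\delta_jM_l-\delta_lM_j+M_lM_j-M_jM_l .\]
Taking traces and using (\ref{comm}) gives $c_{jl}\in\OO$. Hence
$\Lambda\mapsto\sum_nv_j^n\Lambda$ preserves stability under $v_l$. Apply this
operation for each $j$.

(3) Apply \ref{split}.2. The summand $X_{\alpha,\lambda}$ consists of the
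vectors with bounded two-sided orbit under $h^{-\lambda}\tau$. So it is stable
under the $v_j$, which commute with $\tau$. Intersect it with the lattice of
(2), and take the sum of the translates under the powers of $h^{-\lambda}\tau$.
\end{pf}

\section{Exponential Solutions in Difference-Differential Fields}

In this section $k\subset k'$ are algebraically closed $\Pi$-fields.

\begin{defi}
A \emph{phase} is a polar part $\vp=\sum\vp_qh^{-q}$ with coefficients in $k'$.
If $\tau\in\Pi$, we require $\tau\vp=\vp$ and attach to $\vp$ a \emph{slope}
$\lambda\in\mathbb Q$. For a $\Pi$-module $N$ over $k'$, we let
$N_\vp=N\ph e^\vp$, with
\[\pa(ue^\vp)=(\pa u+u\,\pa\vp)e^\vp\quad(\pa\in\Delta),\qquad
\tau(ue^\vp)=h^\lambda\tau(u)e^\vp .\]
The \emph{rank} of $\vp$ over $k$ is the transcendence degree of
$(\pa_1\vp_1,\dots,\pa_m\vp_1)$ over $k$. It is the codimension in $k'\Delta$
of
\[E_\vp=\Big\{\sum c_i\pa_i:\ \sum c_i\,\dd(\pa_i\vp_1)=0
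\text{ in }\Omega_{k'/k}\Big\}.\]
\end{defi}

\begin{lem}\label{tf}
If $\vp$ has rank at least $d$ over $k$, then $(N_\vp)^{<d}=0$ over $k$.
\end{lem}

\begin{pf}
Reorder $\Delta$ so that $p=(\pa_1\vp_1,\dots,\pa_d\vp_1)$ is algebraically
independent over $k$. A nonzero element of $k[S]$ multiplies leading
coefficients by the value of its principal symbol at $p$. So $N_\vp$ has no
$k[S]$-torsion.
\end{pf}

Suppose that this $p$ is algebraically independent over $k$. Choose a
$k$-embedding $\iota:\kappa\to k'$ with $\iota\xi=p$, and let $\tau$ act on
$\kappa$ through $\iota$.

\begin{lem}\label{act}
The action of $k[S]$ on $N_\vp$ extends to $\E$. An element $f\in\OO$ with
residue $f_0$ acts on $N\ph$ as
\[\sum_{\beta\in\mathbb N^d}s_\beta(f)\,h^{|\beta|}\pa^\beta,\]
where $s_\beta(f)\in k'\ph$ has valuation at least $0$ and constant term
$\iota(\pa_\xi^\beta f_0)/\beta!$. This uses only the derivations in $S$.
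Moreover $[\pa_j,f]=\pa_j(f)$ and $\tau f\tau^{-1}=\tau(f)$ as operators, and
these identities use only that $\pa_j$ and $\tau$ commute with $S$.
\end{lem}

\begin{pf}
Put $D_i=h(\pa_i+\pa_i\vp)$ and
$G_\gamma=\sum_{\beta\le\gamma}\binom\gamma\beta(-p)^{\gamma-\beta}D^\beta$.
With $1_i$ the $i$-th unit vector,
\[G_{\gamma+1_i}=(D_i-p_i)G_\gamma+
h\sum_{\nu\le d}\gamma_\nu\,\pa_i(p_\nu)\,G_{\gamma-1_\nu}.\]
So for some $\epsilon>0$, each $G_\gamma$ raises valuations by at least
$\epsilon|\gamma|$. Also $G_\gamma$ is a polynomial in $h\pa_1,\dots,h\pa_d$,
equal to $(h\pa)^\gamma$ up to coefficients of positive valuation. Let
$f\in\kappa$ act as $\sum_\gamma\iota(\pa_\xi^\gamma f)G_\gamma/\gamma!$, and
extend to series in $h$. This operator has the stated form.

By Taylor's formula, $\sum f_\beta\xi^\beta\in k[\xi]$ acts as
$\sum f_\beta D^\beta$. Hence $(f*g)u=f(gu)$ and $[\pa_j,f]u=\pa_j(f)u$ hold
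for $f,g\in k[\xi]$. For fixed $u$, each coefficient of the difference of the
two sides is a differential operator of finite order in $f\in\kappa$, and in
$g\in\kappa$. Such an operator is zero if it vanishes on $k[\xi]$. Indeed, by
induction on the order it is $k[\xi]$-linear, hence $\kappa$-linear because
$\Omega_{\kappa/k[\xi]}=0$. The identity for $\tau$ is clear from the
definition.
\end{pf}

Let $\alpha=(\alpha_j)$ be a tuple of polar parts, and let $a_j\in\kappa$ be
the coefficient of $h^{-1}$ in $\alpha_j$. By \ref{act}, on $N_\vp$ we have
\begin{equation}\label{transport}
\pa_j-\alpha_j=\rho_j+w_j+(\text{an operator raising valuations}),
\end{equation}
where
\[\rho_j=\pa_j\vp-h^{-1}s_0(h\alpha_j)\in k'\ph,\qquad
w_j=\pa_j-\sum_{i\le d}\iota\Big(\frac{\pa a_j}{\pa\xi_i}\Big)\pa_i ,\]
and $w_j$ acts on coefficients. Call $\alpha$ \emph{resonant} if
$\val\rho_j\ge0$ for all $j$. In that case $\pa_j\vp_1=\iota(a_j)$. So $\vp$
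has rank exactly $d$, and the $w_j$ form a basis of $E_\vp$. A nonzero polar
part lowers valuations, so at most one $\alpha$ is resonant. It is therefore
fixed by $\tau$.

\begin{prop}\label{key}
Let $k'\subset\U$. Let $P$ be a $\Pi$-module over $k$ of dimension at most $d$,
and $\vp$ a phase of rank at least $d$ over $k$.
\begin{enumerate}
\item If $\Hom_\Pi(P,N_\vp)\ne0$, then $\vp$ has rank $d$ and $N$ has a nonzero
$E_\vp$-finite element.
\item $\Ext^1_\Pi(P,\U_\vp)=0$.
\end{enumerate}
\end{prop}

\begin{pf}
We may assume that $P$ is cyclic. For (2) this follows from Zorn's lemma, by
extending a retraction onto $\U_\vp$ one generator at a time. Choose $S$
general, so that \ref{noether} and \ref{act} both apply. Put $X=\hat P$. Then
$\Hom_{k[S]}(P,N_\vp)=\Hom_\E(X,N_\vp)$, and the $\Pi$-homomorphisms are the
maps killed by the commuting operators
\[T_jf=(\pa_j-\alpha_j)f-f(\nabla_j-\alpha_j),\qquad T_0f=\tau f\tau^{-1}-f .\]
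These operators do not depend on $\alpha$.

(1) Let $f$ be a $\Pi$-homomorphism which is nonzero on $X_\alpha$, and let
$\Lambda$ be as in \ref{LT}.2. The set $f(\Lambda)$ has a least valuation and
is stable under the $\pa_j-\alpha_j$. By (\ref{transport}), $\alpha$ is
resonant. Now take for $\Lambda$ the lattice of an $X_{\alpha,\lambda'}$ on
which $f\ne0$. Comparing valuations gives $\lambda'=\lambda$. Multiply $f$ by a
power of $h$ so that the least valuation is $0$. The constant terms of
$f(\Lambda)$ span a nonzero $k'$-space, of dimension at most $\dim X$. It is
stable under $\tau$, and under the $w_j$ by (\ref{transport}).

(2) The module $\U_\vp$ is a vector space over the skew field of fractions of
$k[S]$, hence an injective $k[S]$-module. So an extension of $P$ by $\U_\vp$
has a $k[S]$-linear section. Its failure to commute with the $\pa_j$ and $\tau$
is a cocycle in $H=\Hom_\E(X,\U_\vp)$. We must show that cocycles are
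coboundaries. Decompose $H$ into the $H_\alpha$ and $H_{\alpha,\lambda'}$
according to \ref{LT}, and identify each with some $\U\ph^r$ by a basis of the
lattice.

If $\alpha$ is not resonant, some $T_j$ is bijective on $H_\alpha$, since its
dominant term is multiplication by $\rho_j$. On the sum of these $H_\alpha$ we
may therefore subtract a coboundary to get $y_j=0$ for all $j>d$. Then all
$T_jy_0=0$, so $y_0=0$.

Let $\alpha$ be resonant, with $X_\alpha\ne0$. For $\lambda'\ne\lambda$,
conjugation by $\tau$ shifts valuations on $H_{\alpha,\lambda'}$ by
$\lambda-\lambda'$, so $T_0$ is bijective there. On $H_{\alpha,\lambda}$ all
the operators preserve the elements of valuation at least $0$. On constant
terms, $T_j$ acts as $w_j$ plus a matrix, and $T_0+1$ as a $\tau$-semilinear
bijection. The $w_j$ commute with $\tau$ because $\tau\alpha=\alpha$. They
commute with each other because $[\pa_j-\alpha_j,\pa_l-\alpha_l]=c_{jl}\in\OO$
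acts on constant terms as a scalar. By \ref{solve}, we can remove the leading
term of a cocycle by the coboundary of an element of the same valuation.
Repeating this and passing to the limit proves (2).
\end{pf}

\begin{prop}\label{enough}
Let $k=\acl(k)\subset\U$, and let $P$ be a finitely generated $\Pi$-module over
$k$ of dimension at most $d$. After replacing $\tau$ by a power, there are
finitely many phases in $\U$, of rank $d$ over $k$, with the following
property. Let $\ell=\acl(\ell)\supset k$ be independent from their coefficients
over $k$, and let $Y$ be a quotient of $\ell\otimes_kP$. Then finitely many
$\Pi$-homomorphisms $Y\to\U_\vp$, with these phases and suitable slopes, are
jointly injective on $\ell\ph\otimes_\ell(Y/Y^{<d})$.
\end{prop}

\begin{pf}
Choose $S$ as in \ref{noether}. Replace $\tau$ by a power which fixes every
$\alpha$ with $\hat P_\alpha\ne0$. For each such $\alpha$ we construct a phase
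for which it is resonant.

Let $n$ be a common denominator of the exponents in $\alpha$. Adjoin to $k$
independent $S$-differential indeterminates $\vp_{1/n},\dots,\vp_{n/n}$, and
let $k'$ be the algebraic closure of the resulting field. Choose $\iota$.
Extend each $\pa_j$ to a derivation of $k'$ commuting with $S$, by prescribing
that $\pa_j\vp$ is the polar part of $h^{-1}s_0(h\alpha_j)$. By
(\ref{transport}), the $\pa_j-\alpha_j$ do not lower valuations on
$k'\ph e^\vp$. By \ref{LT}.2, neither does
\[[\pa_j,\pa_l]=[\pa_j-\alpha_j,\pa_l-\alpha_l]-c_{jl}.\]
Applying this to $e^\vp$ shows that the polar part $[\pa_j,\pa_l]\vp$ is zero.
So the derivations of $k'$ commute.

Extend $\tau$ from $\iota(\kappa)$ to $k'$ so that it fixes all $S$-derivatives
of the $\vp_q$. Then $\tau$ commutes with $S$. It fixes $\pa_j\vp$ because
$\tau\alpha=\alpha$, so it commutes with the $\pa_j$. Embed $k'$ in $\U$ by
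\ref{basic}.

Now let $\ell$ and $Y$ be given. As $\hat Y$ is a quotient of
$\E_\ell\otimes_{\E_k}\hat P$, only these $\alpha$ occur in $\hat Y$. Fix one,
and extend $\iota$ to $\ell(\xi)^{alg}$, which independence allows. For a
summand $\hat Y_{\alpha,\lambda}$, give $\vp$ the slope $\lambda$. We are in
the situation of the last paragraph of the proof of \ref{key}, over $\ell$. By
\ref{solve}, the space of constant terms has a basis killed by all the
operators. Lift these vectors to $H_{\alpha,\lambda}$. Their coboundaries have
positive valuation, so the same approximation corrects the lifts to
$\Pi$-homomorphisms with the same constant terms. These are jointly injective
on the reduction of the lattice, hence on $\hat Y_{\alpha,\lambda}$. They
vanish on the other summands. Conclude by \ref{noether}.
\end{pf}

\section{Exponential Arcs in Difference-Differential Fields}

Throughout this section $K\subset B$ are algebraically closed sets,
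$0\le d\le m$, $t(a/K)\le d$, and $\tp(a/B)$ is $d$-pure. We put
\[A=\acl(Ka),\qquad L=\acl(Ba),\qquad P=\Omega_{A/K},\qquad
\Omega=\Omega_{L/B}.\]
Both modules are generated by $\dd a$ and have dimension at most $d$, and
$\Omega$ is a quotient of $L\otimes_AP$.

For $\mu\in\mathbb Z$, let $A_\mu$ and $L_\mu$ be the $\Delta$-fields generated
by the $\si^ia$, $i\le\mu$, over $K$ and over $B$. Let $P_\mu\subset P$ and
$\Omega_\mu\subset\Omega$ be the spans of their differentials. Then
$P/P_\mu=\Omega_{A/A_\mu}$ and $\Omega/\Omega_\mu=\Omega_{L/L_\mu}$. By
\ref{dim} and a shift by $\si$, these have $\Delta$-dimension at most $d-1$.

Let $\Omega'$ be the set of $\omega\in\Omega^{<d}$ whose image lies in
$(\Omega/\Omega_\mu)^{<d-1}$ for every $\mu$. For $d=0$ put $\Omega'=0$. It is
a $(\si,\Delta)$-submodule.

\begin{lem}\label{const}
If $y\in L$ and $\dd y\in\Omega'$, then $y\in B$.
\end{lem}

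\begin{pf}
By purity it suffices to show that $\dim\Omega'<d$. We may assume $d\ge1$. The
module $\Omega_0$ is finitely generated over the Noetherian ring
$L[\Delta][\si^{-1}]$. So $\Omega'\cap\Omega_0=\sum_{i\le0}\si^iY$ for a
finitely generated $\Delta$-module $Y$, and $Y$ generates $\Omega'$. We have
$\dim_\Delta Y\le d-1$. Moreover $\si Y$ has dimension less than $d-1$ modulo
$\Omega'\cap\Omega_0$, hence modulo $\sum_{-n\le i\le0}\si^iY$ for some $n$.
Therefore $e_{d-1}(\sum_{-n\le i\le j}\si^iY)$ does not depend on $j\ge0$.
Apply \ref{dim}.
\end{pf}

\begin{lem}\label{waves}
There are a power $\tau$ of $\si$ and a countable set $W$ of $L$-linear maps
$f:\Omega\to\U_\vp$, each of one of two kinds:
\begin{enumerate}
\item $f$ commutes with $\Delta$ and $\tau$, and $\vp$ has rank $d$ over $A$;
\item $f$ commutes with $\Delta$ and kills some $\Omega_\mu$, and $\vp$ has
rank $d-1$ over $A$.
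\end{enumerate}
The set of all coefficients of the phases is independent from $L$ over $A$. The
maps kill $\Omega'$ and are jointly injective on
$L\ph\otimes_L(\Omega/\Omega')$.
\end{lem}

\begin{pf}
Apply \ref{enough} to $P$. If $d\ge1$, apply it also, with $\Pi=\Delta$ and
$d-1$, to each $P_\nu/P_\mu$ with $\mu<\nu$. Move all the phases by an
automorphism over $A$ to make them independent from $L$. Take $Y=\Omega$ for
the first kind. For the second kind take $Y=\Omega_\nu/\Omega_\mu$, and extend
the maps to $\Omega/\Omega_\mu$ by \ref{key}.2. They all kill $\Omega'$ by
\ref{tf}. Joint injectivity follows from the definition of $\Omega'$.
\end{pf}

Take conjugates $W_1,W_2,\dots$ of $W$ over $L$. Let $L^{(n)}$ be the
algebraically closed set generated over $L$ by the coefficients of the phases
and of the values of $W_n$. We choose the conjugates so that the $L^{(n)}$ are
independent over $L$. Let $k'$ be the algebraically closed set generated over
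$A$ by the coefficients of all the phases. Then $k'$ is independent from $L$
over $A$, and the phases of distinct $W_n$ are independent over $A$. In
particular, ranks over $A$ and over $L$ agree.

Choose $f_1,\dots,f_r$ from distinct sets $W_n$, with phases
$\vp^1,\dots,\vp^r$. Let $I$ be the set of indices of the first kind, and
choose $\mu$ so that the other $f_i$ kill $\Omega_\mu$. For
$s\subset\{1,\dots,r\}$ put $\vp^s=\sum_{i\in s}\vp^i$. If $s\subset I$, we
also add the slopes, and put $\Pi_s=\Delta\cup\{\tau\}$ and $d_s=d$. Otherwise
we put $\Pi_s=\Delta$ and $d_s=d-1$. By independence,
\begin{equation}\label{cap}
E_{\vp^s}=\bigcap_{i\in s}E_{\vp^i}\qquad(s\ne\emptyset).
\end{equation}
So $\vp^s$ has rank at least $d_s$. If equality holds, then $\Pi_{s'}=\Pi_s$
and $E_{\vp^{s'}}=E_{\vp^s}$ for every nonempty $s'\subset s$.

Let $\A=\bigoplus_s\U_{\vp^s}$. The product of the components $s$ and $s'$ is
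the obvious one, in the component $s\cup s'$, if they are disjoint. Otherwise
it is zero. This makes $\A$ a $\Delta$-ring.

\begin{lem}\label{arc}
There is a $\Delta$-homomorphism of $B$-algebras $g=\sum_sg_s:L\to\A$ such that
$g_\emptyset$ is the inclusion, $g_{\{i\}}=f_i\circ\dd$, $g_s$ commutes with
$\tau$ for $s\subset I$, and $g_s(L_\mu)=0$ for $s\not\subset I$.
\end{lem}

\begin{pf}
We construct $g_s$ by induction on $|s|\ge2$. Let $\A_s$ be the sum of the
components $s'\subset s$, and let $J=\U_{\vp^s}$, an ideal of square zero. We
have a $\Pi_s$-homomorphism $L\to\A_s/J$. We must lift it to $\A_s$, extending
a given lift on a subfield $B_s$. For $s\subset I$ this is the inclusion of
$B_s=B$. Otherwise it is $\sum_{s'\subset s\cap I}g_{s'}$ on $B_s=L_\mu$.

The fibre product $\tilde L$ of $L$ and $\A_s$ over $\A_s/J$ is a
$B_s$-algebra. In characteristic $0$ the field $L$ is formally smooth over
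$B_s$, so the sequence of $\Pi_s$-modules
\[0\to J\to L\otimes_{\tilde L}\Omega_{\tilde L/B_s}\to\Omega_{L/B_s}\to0\]
is exact. The last module has dimension at most $d_s$. By \ref{key}.2 there is
a $\Pi_s$-linear retraction $\pi$ onto $J$. Then $y\mapsto y-\pi(\dd y)$ is a
$\Pi_s$-endomorphism of the $B_s$-algebra $\tilde L$ which kills $J$. It gives
the lift.
\end{pf}

We call any such $g$, for any choice of $r\ge0$ and $f_1,\dots,f_r$, an
\emph{exponential arc}. Let $R$ be the $k'$-algebra generated by the algebras
$R_{E_\vp}$ of \ref{fin}, for all phases of all $W_n$. Here finiteness is over
$k'$, and it involves $\tau$ only for the first kind. The corresponding fields
belong to $\F_d$.

\begin{prop}\label{internal}
For every exponential arc $g$, the elements of $g(A)$ have all their
coefficients in $R$.
\end{prop}

\begin{pf}
For $s\ne\emptyset$ define a $\Pi_s$-stable $k'$-subalgebra $Z_s$ of $R$ as
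follows. If $\vp^s$ has rank $d_s$, let $Z_s=R_{E_{\vp^s}}$. If the rank is
larger and $s\subset I$, let $Z_s$ be generated by the $R_{E_{\vp^i}}$ with
$i\in I$. Otherwise let $Z_s=R$. By (\ref{cap}), $Z_{s'}\subset Z_s$ for
$\emptyset\ne s'\subset s$.

We show by induction on $|s|$ that $g_s(A)$ has coefficients in $Z_s$. For
$y,z\in A$,
\[g_s(yz)=y\,g_s(z)+z\,g_s(y)+
\sum_{\emptyset\ne s'\subsetneq s}g_{s'}(y)\,g_{s\setminus s'}(z),\]
and the last sum has coefficients in $Z_s$. So $g_s$ induces a derivation
$A\to(\U/Z_s)_{\vp^s}$ commuting with $\Pi_s$. It corresponds to a
$\Pi_s$-homomorphism defined on $P$ if $s\subset I$, and on $P/P_\mu$
otherwise. This source has dimension at most $d_s$. If the rank of $\vp^s$
exceeds $d_s$, the homomorphism is zero by \ref{key}.1. If the rank is $d_s$,
it is zero by \ref{key}.1 and \ref{fin}.
\end{pf}

\begin{prop}\label{dense}
If $\sum_{\nu=1}^nu_\nu\otimes y_\nu\ne0$ in $\U\otimes_BL$, then
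$\sum u_\nu g(y_\nu)\ne0$ for some exponential arc $g$.
\end{prop}

\begin{pf}
We may assume that the $y_\nu$ are linearly independent over $B$. Choose a
basis $(\omega_l)$ of $M=\Omega/\Omega'$ over $L$. Define derivations
$\vartheta_l$ of $L$ by $\dd y=\sum_l\vartheta_l(y)\omega_l$ in $M$. By
\ref{const}, their common field of constants is $B$.

As $w$ runs through the words in the $\vartheta_l$, the vectors $(wy_\nu)_\nu$
span $L^n$. Indeed, their annihilator is stable under the $\vartheta_l$. If it
were nonzero, a vector in it of minimal support, with one entry equal to $1$,
would be a relation among the $y_\nu$ over $B$. So there is a word $w$ with
$\sum u_\nu\,wy_\nu\ne0$. Let $r$ be its least possible length. If $r=0$, the
arc $g=g_\emptyset$ works. Otherwise consider the nonzero tensor
\[\Theta=\sum_{l_1,\dots,l_r}\Big(\sum_\nu u_\nu\,
\vartheta_{l_r}\cdots\vartheta_{l_1}y_\nu\Big)\,
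\omega_{l_1}\otimes\dots\otimes\omega_{l_r}
\ \in\ L(u_1,\dots,u_n)\otimes_LM^{\otimes r}.\]

\smallskip\noindent{\bf Claim 1.} {\it There are $f_1,\dots,f_r$, from distinct
conjugates of $W$, with $(f_1\cdots f_r)(\Theta)\ne0$.}

The transcendence degree of $(u_\nu)$ over $L^{(1)}\cdots L^{(N)}$ is constant
for large $N$. For such $N$, the fields
$L(u_1,\dots,u_n),L^{(N+1)},\dots,L^{(N+r)}$ are linearly disjoint over $L$.
Their fields of Puiseux series are then linearly disjoint over $L\ph$. To see
this, note that a finite-dimensional space of series over the complete field
$L((h^{1/e}))$ has a basis whose leading coefficients are independent over $L$.
By \ref{waves}, each $W_{N+i}$ is jointly injective on $L\ph\otimes M$. A
tensor product of injective maps over $L\ph$ is injective, and the claim
follows.

\smallskip
Let $g$ be an exponential arc for these $f_i$. Let $\eta_i$ be the projection
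of $\A$ onto the components $s\ni i$. It is a derivation commuting with
$\Delta$. So $\eta_ig=\theta_i\circ\dd$, where $\theta_i:\Omega\to\A$ commutes
with $\Delta$ and $\theta_i(y\omega)=g(y)\theta_i(\omega)$.

\smallskip\noindent{\bf Claim 2.} {\it $\theta_i(\Omega')=0$.}

Otherwise take a minimal $s$ such that the component $s$ of $\theta_i$ is
nonzero on $\Omega'$. Then $i\in s$, and this component is an $L$-linear
$\Delta$-homomorphism $\Omega'\to\U_{\vp^s}$. If $i\in I$, the rank of $\vp^s$
is at least $d$, while $\dim_\Delta\Omega'<d$. If $i\notin I$, then $\theta_i$
kills $\Omega_\mu$, so the image has dimension less than $d-1$, while the rank
is at least $d-1$. Both cases contradict \ref{tf}.

\smallskip
Hence $\eta_ig(y)=\sum_l\theta_i(\omega_l)\,g(\vartheta_ly)$. Apply
$\eta_1,\dots,\eta_r$ in turn, using Leibniz's rule. Each resulting term is
some $g(wy)$ times a factor, independent of $y$, which lies in the component
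$\{1,\dots,r\}$. In such a product $g(wy)$ can be replaced by $wy$. We get
\[g_{\{1,\dots,r\}}(y)=\sum_{l_1,\dots,l_r}
f_1(\omega_{l_1})\cdots f_r(\omega_{l_r})\,
\vartheta_{l_r}\cdots\vartheta_{l_1}y+\sum_{|w|<r}c_w\,wy,\]
where the $c_w$ do not depend on $y$, and the sums are finite for each $y$. By
the minimality of $r$,
$\sum u_\nu g_{\{1,\dots,r\}}(y_\nu)=(f_1\cdots f_r)(\Theta)\ne0$.
\end{pf}

\begin{teo}\label{main}
Let $K\subset B$ be algebraically closed sets and $0\le d\le m$. If
$t(a/K)\le d$ and $\tp(a/B)$ is $d$-pure, then $\tp(\Cb(a/B)/\acl(Ka))$ is
internal to $\F_d$. More precisely, for every finite tuple $b$ in $\Cb(a/B)$
there are $k''\supset\acl(Ka)$, independent from $B$ over $\acl(Ka)$, and
fields $F_1,\dots,F_e\in\F_d$ defined over $k''$, such that $b$ lies in
$k''(F_1\cup\dots\cup F_e)$.
\end{teo}

\begin{pf}
Let $\bar a=(\si^i\pa^\gamma a)_{i,\gamma}$, and let $\mathfrak p\subset B[x]$
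be its ideal. The kernel of the map $\U[x]\to\U\otimes_BL$ sending $x$ to
$1\otimes\bar a$ is $\mathfrak p\,\U[x]$. By \ref{dense}, a polynomial lies in
this kernel exactly when it vanishes at $g(\bar a)$ for every exponential arc
$g$. By \ref{internal}, these are linear conditions over $R$ on the
coefficients of the polynomial. So the field of definition of $\mathfrak p$ is
contained in the fraction field of $R$. Now apply \ref{fin}, and recall that
$k'$ is independent from $L$ over $A$.
\end{pf}

\section{The Dichotomy Theorem and Definable Groups}

Let first $m=1$. The field $\Fix\si^n$ is a finite extension of $\Fix\si$, and
likewise inside $\C$. So internality to $\F_0$ is internality to
$\C\cap\Fix\si$, and internality to $\F_1$ is internality to $\C\cup\Fix\si$.
By \cite[\S2.4 and \S3.4]{B}, a tuple of type $2$ has $\SU$-rank at least
$\omega^2$, and a tuple of type $0$ has finite rank. The dichotomy of \cite{B}
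is a consequence of \ref{main}.

\begin{cor}\label{dich}
In $DCFA$, a type $p$ of $\SU$-rank $1$ which is not one-based is
finite-dimensional and non-orthogonal to $\C\cap\Fix\si$.
\end{cor}

\begin{pf}
Let $p$ be over $K=\acl(K)$, and let $d\le1$ be its $(\si,\Delta)$-type. Take a
tuple $a$ of realizations of $p$, and $B=\acl(B)\supset K$, with
$\Cb(a/B)\not\subset\acl(Ka)$. An element of $\acl(Ba)\setminus B$ is
interalgebraic, over some extension of $B$, with a realization of a non-forking
extension of $p$. So $\tp(a/B)$ is $d$-pure.

The canonical base is algebraic over $K$ and realizations of $p$. By
\ref{main}, there are therefore $K'=\acl(K')\supset K$, a realization
$e\notin K'$ of $p$, and an element $x$, with $e\in\acl(K'x)$. Here
$x\in\C\cap\Fix\si$ if $d=0$, and $x\in\C\cup\Fix\si$ if $d=1$.

Suppose $d=1$. Over $K'$, the element $x$ is either a $\si$-transcendental
constant or a $D$-transcendental fixed element. The chain of fields generated
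by the $(\si-1)^nx$, respectively the $D^nx$, shows that $\SU(x/K')$ is
infinite. But $x$ forks with $e$, so it is finite-dimensional over $K'e$. Hence
$\SU(x/K')$ is finite, a contradiction.
\end{pf}

\begin{teo}\label{rank}
In $DCFA$, let $K\subset B$ be algebraically closed,
$\SU(a/K)<\omega^{\alpha+1}$ and $\SU(a/B)=\omega^\alpha n$. Then
$\tp(\Cb(a/B)/Ka)$ is almost internal to $\C\cap\Fix\si$ if $\alpha=0$, and to
$\C\cup\Fix\si$ if $\alpha=1$.
\end{teo}

\begin{pf}
Let $\alpha=1$. Then $t(a/K)\le1$. If $y\in\acl(Ba)$ is finite-dimensional over
$B$, its rank is finite. Lascar's inequalities give
$\omega n=\SU(a/By)+\SU(y/B)$, so $y\in B$. Thus $\tp(a/B)$ is $1$-pure and
\ref{main} applies.

Let $\alpha=0$. Take a finite tuple $b$ interalgebraic with $\Cb(a/B)$ over
$K$, and put $K'=\acl(Ka)\cap\acl(Kb)$. Chatzidakis \cite[\S1]{Ch} proved that,
in finite rank, $\tp(b/K')$ is analysable in non one-based types of rank $1$.
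By \ref{dich} it is finite-dimensional. So $a'=\Cb(b/\acl(Ka))$ is also
finite-dimensional over $K'$. As $a$ and $b$ are independent over $K'a'$, the
tuple $b$ is algebraic over $K'\Cb(a'/\acl(Kb))$. Apply \ref{main} with $d=0$
to a finite tuple interalgebraic with $a'$ over $K'$.
\end{pf}

Both fields are needed when $\alpha=1$. Take independent generics $x,b_0,b_1$
of either field, $a=(x,b_1x+b_0)$ and $B=\acl(Kb_0b_1)$. Then $b_1\in\Cb(a/B)$
is generic in that field over $Ka$.

We return to arbitrary $m$. The following extends the application to
finite-dimensional groups in \cite{PZ} and \cite[\S3.3]{B}, by the same
argument.

\begin{cor}
Let $\Gamma$ be a subgroup of an algebraic group, both quantifier-free
definable over $K=\acl(K)$. Assume that the elements of $\Gamma$ have type at
most $d\le m$ over $K$. Let $c\in\Gamma$ have $d$-pure type over $K$, and let
$H$ be the left stabilizer of its $(\si,\Delta)$-locus $X$. Then the type over
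$K$ of the code of $Hc$ is almost internal to $\F_d$.
\end{cor}

\begin{pf}
Let $g$ be a generic of $\Gamma$ independent from $c$. Put $B=\acl(Kg)$ and
$a=gc$. We check that $\tp(a/B)$ is $d$-pure. Let $y\in\acl(Bc)$ have type less
than $d$ over $B$. The canonical base of $\tp(gy/\acl(Kc))$ is algebraic over a
Morley sequence $(g_iy_i)$, in which $(g_i)$ is independent from $c$ over $K$.
So its elements have type less than $d$ over $K$, and they lie in $K$ by
purity. Hence $y$ is independent from $c$ over $B$, and $y\in B$.

The locus of $a$ over $B$ is $gX$, so $\Cb(a/B)$ defines $gH$ over $K$. By
\ref{main}, the code of $Hc=(gH)^{-1}a$ is internal to $\F_d$ over $\acl(Ka)$.
Finally $a$ is independent from $c$ over $K$.
\end{pf}

\section{An Example}

We show that purity cannot be removed from \ref{main} when $d=1$. The same
example shows that for $d=0$ the bound $t(a/K)\le d$ cannot be relaxed to
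$d+1$.

\begin{ej}
For every $m\ge1$ and $K=\acl(K)$ there are $a$ and $B$ with $t(a/K)=1$ and
$t(a/B)=0$, such that $\tp(\Cb(a/B)/Ka)$ is not almost internal to the family
of all fields $\C_E$, $E\ne0$, and $\Fix\si^n$, $n\ge1$.
\end{ej}

\begin{pf}
Let $x_i,z_i$ ($i\in\mathbb Z$) and $c$ be algebraically independent over $K$.
Put $\si x_i=x_{i+1}$ and $\pa_jx_i=x_{i+j}$, and likewise for the $z_i$. Let
$c$ be constant and fixed. These operators commute, so we may embed the field
in $\U$. Let $a=z_0+cx_0$ and $B=\acl(Kx_0z_0)$. Then $t(a/K)=1$, $t(a/B)=0$,
and $a$ is independent from $x_0$ over $K$. The locus of $(a,\pa_1a)$ over $B$
is a line of slope $y=x_1/x_0$. So $y\in\Cb(a/B)$.

Suppose that $y$ is algebraic over $K'$ and finitely many elements of the given
fields. Here the fields are defined over $K'=\acl(K')\supset Ka$, which we may
take independent from $x_0$ over $K$. Let $Y\subset\Omega_{\U/K'}$ be the
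submodule with basis $(\dd x_i)$. Every $\si^n$ with $n\geq1$, and every
nonzero $v\in\U\Delta$, raises the largest index occurring in a nonzero element
of $Y$. So no such element lies in a finite-dimensional subspace stable under
one of these operators.

By assumption $\dd y\in X_0+X_1+\dots+X_e$, for submodules of the following
kinds. The module $X_0$ is generated by differentials of elements of some
$\Fix\si^n$, and $\si^n$ is locally finite on it. Each other $X_i$ is the
$\Delta$-module generated by the differential of an element killed by a nonzero
$v_i\in K'\Delta$, and $v_i$ is locally finite on it by \ref{fin}. Thus $Y$
meets $X_0$ trivially. Inductively, $Y$ embeds in the quotient by
$X_0+\dots+X_{i-1}$ and meets the image of $X_i$ trivially. Hence
$Y\cap\sum X_i=0$. This contradicts $0\ne\dd y\in Y$.
\end{pf}

\end{document}
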